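# Generic measures in nonpositive curvature by cutting corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mella proved that, for the geodesic flow of a nonpositively curved manifold and under suitable hypotheses, periodic measures are dense and ergodic measures are generic among the invariant measures on weakly regular vectors. We give a short proof from convexity and the flat strip theorem. Each approximating closed geodesic is obtained in one step, as the shortest periodic polygon with vertices in prescribed balls. The proof needs no lower curvature bound, and it needs the openness hypothesis of earlier work only at one periodic orbit.

## 1. Introduction

Let $M=X/\Gamma$ be a complete connected Riemannian manifold of nonpositive curvature, with universal cover $X$ and geodesic flow $g^t$. A *line* is a unit speed geodesic $v:\mathbb R\to X$. We identify it with $\dot v(0)\in T^1X$ and write $v^\pm\in\partial X$ for its endpoints. Sets and functions on $T^1M$ are lifted to $T^1X$ without change of notation.

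Let $\Omega\subset T^1M$ be the nonwandering set. Let $\Omega_{NF}\subset\Omega$ consist of the vectors whose lines bound no flat strip, and let $P_{NF}$ be the set of periodic vectors in $\Omega_{NF}$. For $S\subset T^1M$, let $\mathcal M(S)$ be the space of invariant probability measures carried by a Borel subset of $S$, with the weak topology. Let $\mathcal M_e(S)$ and $\mathcal M_{per}(S)$ be the subsets of ergodic measures and of measures carried by one periodic orbit.

Following Mella [Me1], a line $v$ is *weakly regular*, written $v\in\mathcal R_w$, if for every $\varepsilon>0$ there are lines $u,w\in\Omega_{NF}$ and times $b\le0\le a$ such that
$$d_{\rm Sas}(g^tu,g^{a+t}v)<\varepsilon\quad\text{and}\quad d_{\rm Sas}(g^{-t}w,g^{b-t}v)<\varepsilon\qquad\text{for all }t\ge0 .$$
Here $d_{\rm Sas}$ is the Sasaki distance on $T^1X$. It dominates the distance between footpoints, so these conditions imply
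$$u^+=v^+,\qquad w^-=v^-,\qquad d(u(0),v(a))<\varepsilon,\qquad d(w(0),v(b))<\varepsilon. \tag{1}$$
We use only (1). Let $\mathcal R$ be the set of $v$ such that, for every $\varepsilon>0$, (1) holds for some $u,w\in\Omega_{NF}$ and $a,b\in\mathbb R$. Then $\Omega_{NF}\subset\mathcal R_w\subset\mathcal R$.

### Previous results

Sigmund [Si] proved that ergodic measures are generic when $M$ is compact and negatively curved. Coudène and Schapira removed the compactness assumption [CS1]. In [CS2] they treated nonpositive curvature: if $\Omega_{NF}$ is open in $\Omega$ and contains three periodic orbits, then periodic measures are dense and ergodic measures are generic in $\mathcal M(\Omega_{NF})$. In the presence of flat strips, genericity can fail in $\mathcal M(T^1M)$ [CS2, Me2]. Mella extended the positive result to $\mathcal R_w$.

**Theorem A** ([Me1, Proposition B]). *Suppose that the curvature of $M$ is bounded below, and that $\Omega_{NF}$ is open in $T^1M$ and contains at least three periodic orbits. Then $\mathcal M(\mathcal R_w)\subset\overline{\mathcal M_{per}(P_{NF})}$, and $\mathcal M_e(\mathcal R_w)$ is generic in $\mathcal M(\mathcal R_w)$.*

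To our knowledge, Mella's is the only earlier proof. It has three layers.

1. From [CS2] it takes a closing lemma, a local product structure, transitivity, and the linking of periodic orbits.
2. It proves a Lipschitz estimate for Busemann gradients, an extended product structure, the $G_\delta$ property of $\mathcal R_w$, the density of weak stable sets, and finally the closeability of $\mathcal R_w$.
3. It applies a flow version of a theorem of Gelfert and Kwietniak [GK] on closeable and linkable systems.

### What is new

We give a direct proof that quotes none of these results. A single length minimization (Lemma 2) replaces the closing lemma, both product structures and the linking argument. The same proof gives a stronger statement. Let $U$ be the interior of $\Omega_{NF}$ relative to $\Omega$; it is a flow-invariant set.

**Theorem B.** *Suppose that $\Omega_{NF}$ contains at least three periodic orbits, and that at least one of them lies in $U$. Then:*

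1. *$\mathcal M(\mathcal R)\subset\overline{\mathcal M_{per}(U)}$.*
2. *If $U\subset S\subset\mathcal R$, then $\mathcal M(S)$ is a Baire space and $\mathcal M_e(S)$ is a dense $G_\delta$ subset of it.*

Under the hypotheses of Theorem A we have $U=\Omega_{NF}$, so Theorem A is the case $S=\mathcal R_w$. The case $S=\Omega_{NF}$ reproves the result of [CS2] stated above. Theorem B also applies to every closed rank one manifold of dimension at least two, with no openness assumption (Section 6).

Several ingredients are classical, and we prove them here so that the whole argument can be checked in one place. Lemma 1 is a form of [Ba, Lemma III.3.1]. Section 4 adapts Eberlein's duality [Eb] and Ballmann's description of the dynamics of axial isometries [Ba, §III.3]. Constructing orbits by constrained minimization is familiar from Lagrangian dynamics, for instance [Ma]. The metric $\rho$ below is the one used by Knieper [Kn], and the $G_\delta$ property of ergodic measures goes back to Parthasarathy [Pa].

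## 2. Background

We use the Poincaré recurrence theorem, the ergodic theorems of Birkhoff and von Neumann, basic properties of weak convergence [Bi], and the first variation formula. We also use the following textbook facts [BH, Chapters II.2 and II.8].

* **Convexity.** The distance between two constant speed geodesics of $X$ is a convex function of time.
* **Flat strip theorem.** Call lines $u,u'$ *parallel* if $d(u(t),u'(t))$ is bounded on $\mathbb R$. If $u$ bounds no flat strip, every line parallel to $u$ is a time shift of $u$.
* **Cone topology.** The space $X\cup\partial X$ is compact and metrizable, and $v\mapsto(v(0),v^+)$ is a homeomorphism $T^1X\to X\times\partial X$. Points $x_n\in X$ tend to $\xi\in\partial X$ exactly when, for any fixed $x$, the segments $[x,x_n]$ tend to the ray from $x$ to $\xi$. Moving the $x_n$ a bounded distance does not change this limit. If $v_n\to v$ and $t_n\to\infty$, then $v_n(\pm t_n)\to v^\pm$.

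Fix $o\in X$. If $v$ is nonwandering, there are $v_n\to v$, $t_n\to\infty$ and $\gamma_n\in\Gamma$ such that $v_n':=\gamma_n^{-1}g^{t_n}v_n\to v$. If $v$ is recurrent, we may take $v_n=v$. Since $\gamma_nv_n'(0)=v_n(t_n)$ and $\gamma_n^{-1}v_n(0)=v_n'(-t_n)$, any such sequence satisfies
$$\gamma_no\to v^+,\qquad\gamma_n^{-1}o\to v^-. \tag{2}$$

On $T^1M$ we use the metric
$$\rho(v,w)=\max_{0\le t\le1}d_M(\pi g^tv,\pi g^tw),$$
where $\pi$ is the footpoint map. It induces the usual topology.

In Sections 3 and 4, a number $\varepsilon\in(0,1/4]$ is fixed. Balls $B(x,r)$ are closed.

## 3. Cutting corners

**Lemma 1.** *For every line $u\in\Omega_{NF}$ there is an integer $L\ge1/\varepsilon$ such that every geodesic segment from $B(u(-L),2)$ to $B(u(L),2)$ meets $B(u(0),\varepsilon)$.*

*Proof.* Otherwise, for every large $L$ some such segment $\sigma_L$ misses $B(u(0),\varepsilon)$. Parametrize it by $[-L,L]$ with constant speed. The speeds tend to $1$, and $d(\sigma_L(t),u(t))\le2$ by convexity. So a subsequence converges to a line that is parallel to $u$ and misses $u(0)$. This contradicts the flat strip theorem. ∎

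Let $L_u$ be the least such integer, so that $L_{\gamma u}=L_u$ for $\gamma\in\Gamma$.

**Definition.** For lines $u,w\in\Omega_{NF}$, write $u\leadsto w$ if the segment $[u(0),w(0)]$ has length at least $1/\varepsilon$ and meets both $B(u(L_u),1)$ and $B(w(-L_w),1)$.

This relation is $\Gamma$-invariant. Moreover,
$$\text{if }\gamma_no\to u^+\text{ and }\gamma_n^{-1}o\to w^-,\text{ then }u\leadsto\gamma_nw\text{ for all large }n. \tag{3}$$
Indeed, $[u(0),\gamma_nw(0)]$ tends to the forward ray of $u$, and its reversed translate $[w(0),\gamma_n^{-1}u(0)]$ tends to the backward ray of $w$.

**Lemma 2.** *Let $u_0\leadsto u_1\leadsto\dots\leadsto u_k=\gamma u_0$, where $k\ge2$ and $\gamma\in\Gamma$. Then there are a line $c$ and times $0=s_0<\dots<s_k$ such that*
$$\gamma c=g^{s_k}c,\qquad d(c(s_i),u_i(0))\le\varepsilon\quad(0\le i\le k),\qquad\rho(c,u_0)\le6\varepsilon .$$

*Proof.* Extend the chain to $i\in\mathbb Z$ by $u_{i+k}=\gamma u_i$. Consider all sequences with
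$$x_i\in B(u_i(0),\varepsilon),\qquad x_{i+k}=\gamma x_i .$$
By compactness, one of them minimizes the length of a period, $\sum_{i=0}^{k-1}d(x_i,x_{i+1})$. We claim that the polygon with these vertices has no corners.

Fix $i$ and put $L=L_{u_i}\ge4$. By convexity, every point of $[u_j(0),u_{j+1}(0)]$ is within $\varepsilon$ of $[x_j,x_{j+1}]$. So there are points
$$y\in[x_{i-1},x_i]\cap B(u_i(-L),2),\qquad z\in[x_i,x_{i+1}]\cap B(u_i(L),2),$$
both different from $x_i$. By Lemma 1, $[y,z]$ contains a point $x'\in B(u_i(0),\varepsilon)$. If there were a corner at $x_i$, we would have
$$d(x_{i-1},x')+d(x',x_{i+1})\le d(x_{i-1},y)+d(y,z)+d(z,x_{i+1})<d(x_{i-1},x_i)+d(x_i,x_{i+1}).$$
Now replace $x_{i+nk}$ by $\gamma^nx'$ for all $n$. Since $k\ge2$, this leaves $x_{i\pm1}$ fixed, so it shortens the period. This contradiction proves the claim.

The polygon is therefore a line $c$ translated by $\gamma$. Parametrize it so that $c(0)=x_0$, and define $s_i$ by $c(s_i)=x_i$.

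For the last estimate, take $i=0$ above and write $z=c(s)$. Then $|s-L|\le2+\varepsilon$, so $d(c(L),u_0(L))\le5$. Convexity gives $d(c(t),u_0(t))\le\varepsilon+5/L\le6\varepsilon$ for $0\le t\le1$. ∎

## 4. Connecting to a periodic line

In this section, $\Omega_{NF}$ contains at least three periodic orbits and $p$ is a line in $P_{NF}$.

**Lemma 3.** *For every $\xi\in\partial X$, the closure of $\Gamma\xi$ contains $p^+$ and $p^-$.*

*Proof.* Choose $h\in\Gamma$ and $\ell>0$ with $hp=g^\ell p$.

*Step 1: if $\xi\ne p^-$, then $h^n\xi\to p^+$.* For any $\eta\in\partial X$, let $r_t$ be the ray from $p(t)$ to $\eta$, and put $\kappa_\eta(t)=\langle\dot r_t(0),\dot p(t)\rangle$. For $t<t'$, the function $s\mapsto d(r_t(s),r_{t'}(s))$ is convex and bounded on $[0,\infty)$, hence nonincreasing. Its derivative at $0$ is $\kappa_\eta(t')-\kappa_\eta(t)$. So $\kappa_\eta$ is nonincreasing.

If $\kappa_\eta$ is constant, all these convex functions are constant. Then $t\mapsto r_t(1)$ is a line parallel to $p$. Hence $r_0(1)$ lies on $p$, and $\eta\in\{p^-,p^+\}$.

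Now let $\eta$ be a limit point of $h^n\xi$ as $n\to+\infty$. We have
$$\kappa_{h^n\xi}(t)=\kappa_\xi(t-n\ell)\longrightarrow\sup\kappa_\xi>-1 .$$
So $\kappa_\eta$ is a constant greater than $-1$, which forces $\eta=p^+$.

*Step 2: $\Gamma$ does not fix $p^-$.* Suppose it does. Choose $q\in P_{NF}$ whose orbit in $T^1M$ is neither that of $p$ nor that of its reverse. Step 1, applied to $q$ and the fixed point $p^-$, shows that $p^-\in\{q^-,q^+\}$. After reversing $q$ if necessary, $q^-=p^-$, so $d(q(t),p(t))\le C$ for some $C$ and all $t\le0$.

The lines $q_n=h^ng^{-n\ell}q$ then satisfy $d(q_n(t),p(t))\le C$ for $t\le n\ell$. A subsequence converges to a line parallel to $p$, hence to a time shift of $p$. But every $q_n$ projects into the compact orbit of $q$, so $p$ does too. This contradicts the choice of $q$.

By Step 2, every orbit $\Gamma\xi$ contains a point other than $p^-$. By Step 1, its closure contains $p^+$. Reversing $p$ gives $p^-$. ∎

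**Lemma 4.** *For every line $u\in\Omega_{NF}$ there are $\alpha,\beta\in\Gamma$ with $\alpha p\leadsto u\leadsto\beta p$.*

*Proof.* Let $D\subset\partial X\times\partial X$ be the closed set of limits of sequences $(\gamma_no,\gamma_n^{-1}o)$ with $\gamma_n\in\Gamma$. Replacing $\gamma_n$ by $\alpha\gamma_n\beta^{-1}$ shows that $D$ is invariant under $\Gamma\times\Gamma$. By (2), it contains $(u^+,u^-)$. By Lemma 3, it therefore contains $(p^+,u^-)$ and $(u^+,p^-)$. Now apply (3) and the $\Gamma$-invariance of $\leadsto$. ∎

## 5. Proof of Theorem B

### Density of periodic measures

Let $\mu\in\mathcal M(\mathcal R)$, and fix a periodic line $p\in U$. Take any $\varepsilon\in(0,1/4]$ so small that every vector of $\Omega$ within $\rho$-distance $6\varepsilon$ of $p$ lies in $U$. Let $F:T^1M\to\mathbb R^m$ be $1$-Lipschitz for $\rho$, with $|F|\le1$. Bounded Lipschitz functions generate the weak topology, so it suffices to find $\nu\in\mathcal M_{per}(U)$ with
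$$\Big|\int F\,d\nu-\int F\,d\mu\Big|\le15\varepsilon . \tag{4}$$

For a polygonal path $P=(x_0,\dots,x_k)$ in $X$, let $|P|$ be its length and $I(P)$ the integral of $F$ along its unit tangent vectors. Its *average* is $A(P)=I(P)/|P|$.

**Lemma 5.** *Suppose that all sides of $P$ have length at least $1/\varepsilon$, and that $P'$ is obtained by moving each vertex by at most $\varepsilon$. Then $|A(P)-A(P')|\le7\varepsilon$.*

*Proof.* Let $\sigma,\sigma'$ be corresponding sides, with unit speed and lengths $T,T'$. Then $|T-T'|\le2\varepsilon\le\varepsilon T$. Put $T_0=\min(T,T')$. The bound $d(\sigma(t),\sigma'(t))\le3\varepsilon$ holds at $0$ and at $T_0$, hence on $[0,T_0]$. So the two integrands differ by at most $3\varepsilon$ on $[0,T_0-1]$. The remaining parts of the two sides have total length at most $2+2\varepsilon\le3\varepsilon T$.

Summing over the sides gives $|I(P)-I(P')|\le6\varepsilon|P|$ and $\big||P|-|P'|\big|\le\varepsilon|P|$. Since $|A(P')|\le1$, the lemma follows. ∎

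A *loop* is a chain $u_0\leadsto\dots\leadsto u_k$ with $k\ge2$ and $u_0,u_k\in\Gamma p$. Its length and average are those of the path $(u_0(0),\dots,u_k(0))$. Let $K\subset\mathbb R^m$ be the closure of the set of averages of loops.

**Step 1: $K$ is convex.** Loops can be concatenated after translation by elements of $\Gamma$. Concatenating $i$ copies of a loop $P$ and $j$ copies of a loop $Q$ gives the average
$$\frac{i|P|\,A(P)+j|Q|\,A(Q)}{i|P|+j|Q|}.$$
These points are dense in the segment from $A(P)$ to $A(Q)$.

**Step 2: $\int F\,d\mu$ is within $7\varepsilon$ of $K$.** By the theorems of Poincaré and Birkhoff, $\mu$-almost every $v$ is a recurrent vector of $\mathcal R$ for which
$$F^*(v)=\lim_{T\to\infty}\frac1T\int_0^TF(g^tv)\,dt$$
exists, and $\int F^*d\mu=\int F\,d\mu$. The closed $7\varepsilon$-neighbourhood of $K$ is convex, so it suffices to show that it contains $F^*(v)$ for every such $v$.

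Lift $v$ to a line and choose $u,w,a,b$ as in (1). By Lemma 4, choose $\alpha,\beta\in\Gamma$ with $\alpha p\leadsto u$ and $w\leadsto\beta p$. By recurrence, choose $t_n\to\infty$ and $\gamma_n\in\Gamma$ with $\gamma_n^{-1}g^{t_n}v\to v$. Then (2) gives $\gamma_no\to v^+=u^+$ and $\gamma_n^{-1}o\to v^-=w^-$. So by (3), for large $n$ we have a loop
$$P_n:\qquad\alpha p\leadsto u\leadsto\gamma_nw\leadsto\gamma_n\beta p .$$

For large $n$, the endpoints of its middle side are within $\varepsilon$ of $v(a)$ and $v(t_n+b)$, because
$$d(\gamma_nw(0),v(t_n+b))\to d(w(0),v(b))<\varepsilon .$$
By Lemma 5, the average of that side is within $7\varepsilon$ of the average of $[v(a),v(t_n+b)]$, which tends to $F^*(v)$. The length of the middle side tends to infinity, while the other two lengths do not depend on $n$. Hence $\limsup_n|A(P_n)-F^*(v)|\le7\varepsilon$, as required.

**Step 3: straightening.** By Step 2, some loop $P$ satisfies $|A(P)-\int F\,d\mu|\le8\varepsilon$. Apply Lemma 2 to it. The resulting line $c$ projects to a periodic vector within $6\varepsilon$ of $p$, so its orbit lies in $U$. Let $\nu$ be the invariant probability measure on this orbit. Since $s_k$ is a period, $\int F\,d\nu$ is the average of the path $(c(s_0),\dots,c(s_k))$. By Lemma 5, it is within $7\varepsilon$ of $A(P)$. This proves (4), and with it part 1 of Theorem B.

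### Genericity

The remaining argument is standard. The space $\mathcal M=\mathcal M(T^1M)$ is Polish. For $f\in C_c(T^1M)$, put
$$V_f(\mu)=\inf_{T>0}\int\Big(\frac1T\int_0^Tf\circ g^t\,dt\Big)^2d\mu-\Big(\int f\,d\mu\Big)^2 .$$
This is a nonnegative upper semicontinuous function on $\mathcal M$, so its zero set is a $G_\delta$.

All time averages of $f$ have the same orthogonal projection $f^*$ onto the invariant functions in $L^2(\mu)$, and they converge to $f^*$ in $L^2(\mu)$. Hence $V_f(\mu)$ is the variance of $f^*$. So $\mu$ is ergodic exactly when $V_f(\mu)=0$ for all $f$ in a fixed countable uniformly dense subset of $C_c(T^1M)$. Thus $\mathcal M_e(T^1M)$ is a $G_\delta$ in $\mathcal M$.

Let $U\subset S\subset\mathcal R$. Then $\mathcal M_e(S)$ is a $G_\delta$ in $\mathcal M(S)$. It contains $\mathcal M_{per}(U)$, so it is dense by part 1.

Finally, write $U=O\cap\Omega$ with $O$ open. Every invariant probability measure is carried by $\Omega$, so
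$$\mathcal M(U)=\bigcap_{n\ge1}\{\mu\in\mathcal M:\mu(O)>1-1/n\}$$
is a $G_\delta$ in $\mathcal M$, hence Polish. It is dense in $\mathcal M(S)$ by part 1, and a space with a dense Baire subspace is Baire. This completes the proof of Theorem B, and hence of Theorem A. ∎

## 6. Two complements

Nothing in this section is needed for the proofs above.

**Corollary.** *Let $M$ have finite volume and dimension at least two.*

1. *If $M$ has a rank one vector, the conclusions of Theorem B hold.*
2. *If the points at which all sectional curvatures are negative are dense in $M$, then periodic measures are dense and ergodic measures are generic in $\mathcal M(T^1M)$.*

*Proof.* Poincaré recurrence for the Liouville measure gives $\Omega=T^1M$. Rank one vectors form an open set and bound no flat strip, so in the first case $U$ is a nonempty open subset of $T^1M$. For $u\in U$ and any small $\varepsilon$, (2) and (3) give a chain $u\leadsto\gamma u\leadsto\gamma^2u$. Lemma 2 then shows that periodic vectors are dense in $U$. Since $\dim U\ge3$, there are infinitely many periodic orbits in $U$, and Theorem B applies.

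In the second case, every line through a point of negative curvature has rank one. Given $v$, choose such a point within $\varepsilon$ of $v(0)$, and let $u,w$ be the lines based there with $u^+=v^+$ and $w^-=v^-$. Then (1) holds with $a=b=0$. Thus $\mathcal R=T^1M$. ∎

Part 2 contains Mella's application [Me1, Proposition C] to Heintze's closed $3$-manifold, whose curvature is negative off a totally geodesic flat torus.

**Remark.** Mella also shows that $\mathcal R_w$ is a $G_\delta$ under the hypotheses of Theorem A. This follows quickly from (1). Let $Z(x,\xi)$ be the unit vector at $x$ pointing to $\xi$. If $\Omega_{NF}$ is open, then for fixed $x,y,a,b,\varepsilon$ the conditions
$$Z(x,v^+)\in\Omega_{NF},\quad -Z(y,v^-)\in\Omega_{NF},\quad d(x,v(a))<\varepsilon,\quad d(y,v(b))<\varepsilon$$
are open in $v$. Taking the union over $x,y,a,b$ and the intersection over $\varepsilon=1/n$ shows that $\mathcal R$ is a $G_\delta$. If the curvature is at least $-\lambda^2$, Hessian comparison makes $Z(\cdot,\xi)$ a $\sqrt{1+\lambda^2}$-Lipschitz map into $(T^1X,d_{\rm Sas})$. Since the distance between asymptotic rays is nonincreasing, this gives $\mathcal R=\mathcal R_w$.
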